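# Irreducible reductions of characters of finite groups of Lie type in the defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all irreducible complex characters of quasi-simple groups of Lie type that remain irreducible modulo the defining prime $p$. There is no restriction on $p$, on the field, on the rank or on ramification. This solves a problem of Tiep and Zalesskii. We also prove a congruence modulo $p$ for character values, and show that for most of these groups only two simple modules lift modulo $p^2$.

## 1. Introduction

Let $\mathbf G$ be a simple, simply connected algebraic group over $k=\overline{\mathbb F}_p$, let $F$ be a Steinberg endomorphism, and put $G=\mathbf G^F$. Zalesski [Z] studies the products $s_\mu\cdot St$ of orbit characters with the Steinberg character, as a tool for the decomposition matrix of $G$ in characteristic $p$. A basic question about this matrix is which of its rows consist of a single $1$. In other words: for which $\chi\in\operatorname{Irr}G$ is the restriction $\chi^\circ$ to semisimple elements an irreducible Brauer character?

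The best previous results are due to Tiep and Zalesskii.

* If $p>3$, $\mathbf G$ is not of type $A_1$, and $\chi$ is realizable over an unramified extension of $\mathbb Q_p$, then only $1$ and $St$ occur [TZ1]. The groups all of whose characters are unramified are classified in [TZ3].
* For $p\le3$, the types ${}^2B_2,{}^2G_2,G_2,{}^2F_4,F_4,{}^3D_4$ are settled in [TZ2]. That paper also contains an asymptotic result for large fields.

These results do not cover the classical groups and the groups of type $E$ in characteristics $2$ and $3$, or ramified characters, over arbitrary fields. We give the complete answer.

**Theorem A.** *Suppose that $G$ is quasi-simple, and let $\chi\in\operatorname{Irr}G$. Then $\chi^\circ$ is irreducible if and only if one of the following holds.*

1. *$\chi=1$ or $\chi=St$.*
2. *$G=Sp_{2n}(p)$ with $p$ odd and $n\ge1$, and $\chi$ is one of the four Weil characters, of degrees $(p^n\pm1)/2$.*
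3. *$G=SL_2(p)$, and $\chi$ is the character of degree $p-1$ with reduction $\operatorname{Sym}^{p-2}(k^2)$.*
4. *$\chi$ appears in the following table.*

| $G$ | $SL_3(2)$ | $SU_4(2)$ | ${}^3D_4(2)$ | $SU_3(3)$ | $Sp_4(3)$ | $Sp_4(5)$ |
|---|---|---|---|---|---|---|
| $\chi(1)$ | 3 | 6 | 26 | 7 (rational) | 10 | 52 |
| number of characters | 2 | 1 | 1 | 1 | 2 | 2 |

The examples are known. What is new is that there are no others.

The proof rests on two results of independent interest. In both, $F$ is the Frobenius map of an $\mathbb F_q$-structure. Let $O$ be the ring of Witt vectors of $k$. A $kH$-module *lifts mod $p^2$* if it is the reduction of an $(O/p^2)H$-module that is free over $O/p^2$.

**Theorem B.** *Assume one of the following:*

* *(a) $\mathbf G$ has rank $1$ and $q>p$;*
* *(b) $q\ge4$, $\mathbf G$ has rank $\ge2$, and $G\ne G_2(4),G_2(5)$;*
* *(c) $q=3$, and $\mathbf G$ has rank $\ge3$ and is not symplectic;*
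* *(d) $q=2$, and $\mathbf G$ has rank $\ge5$ or type $A_4$.*

*Then the only simple $kG$-modules that lift mod $p^2$ are the trivial module and the Steinberg module.*

**Theorem C.** *Suppose that $G\ne G_2(3)$, and that $G$ is not $Sp_{2n}(p)$ with $p$ odd and $n\ge1$. For every character $\chi$ of $G$ and every Jordan decomposition $g=su$ in $G$,*
$$\chi(su)\equiv\chi(s)\pmod{p\overline{\mathbb Z}}.$$
*Consequently, if $\chi^\circ$ is irreducible, the corresponding simple module lifts mod $p^2$.*

For an arbitrary finite group, this congruence holds only modulo the primes above $p$.

Theorem C removes the difficulty of ramification, except for $Sp_{2n}(p)$, where it is false. For those groups we use the characters $s_\mu\cdot St$ for all $\mu$ at once. The generating function of the multiplicities $\langle\chi,s_\mu\cdot St\rangle$ turns out to be a product of resultants when $\chi$ is cuspidal. We show that this is incompatible with the linkage principle.

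We use standard facts on algebraic groups [J], on their finite subgroups [Hu], and on Deligne–Lusztig theory [DM, GM]. Finitely many small cases, named where they occur, are read from published tables [A, JLPW, Lü].

## 2. Proof of Theorem C

**Proposition 2.1.** *Let $\mathbf H$ be a connected reductive group over $\mathbb F_q$, let $\chi$ be a character of $H=\mathbf H^F$, and let $u\in H$ be unipotent. Then $\chi(u)-\chi(1)$ is divisible*

* *(i) by $2$, if $p=2$;*
* *(ii) by $\sqrt q$, if $p$ is odd;*
* *(iii) by $p$, if $q=p$ is odd, every root is primitive in the character lattice, and $\mathbf H$ has no component $G_2$ when $p=3$.*

*Proof.* All numbers below lie in $\mathbb Z[\zeta_{p^\infty}]$, where $p$ is totally ramified. So divisibility by powers of $\sqrt p$ is measured by a single valuation, which is invariant under complex conjugation.

We use induction on the semisimple rank. Fix an $F$-stable maximal torus $\mathbf T$ in an $F$-stable Borel subgroup. Choose a simple component of $\mathbf H$, with highest root $\alpha_0$ and field of definition $\mathbb F_{q_1}$. Let $Z\cong\mathbb F_{q_1}$ be the corresponding root subgroup of $H$. Its normalizer is a parabolic subgroup $M\ltimes Q$ with the following standard structure.

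* $Z$ is central in $Q$, and $Q/Z$ is an $\mathbb F_{q_1}$-space on which $M$ acts linearly.
* Commutation is an $\mathbb F_{q_1}$-bilinear form on $Q/Z$. Its coefficients are the structure constants $N_{\beta\gamma}$ with $\beta+\gamma=\alpha_0$.
* The coroot $\alpha_0^\vee$ gives a central subgroup $S\cong\mathbb F_{q_1}^\times$ of $M$. An element $t\in S$ acts as $t$ on $Q/Z$ and as $t^2$ on $Z$.

If $p$ is odd and $Q\ne Z$, the form is nonzero. It is then nondegenerate, except for $G_2$ with $p=3$.

We may assume that $u=yx$ with $y\in M$ unipotent and $x\in Q$. The hypotheses pass to $\mathbf M$, so it suffices to treat $\chi(yx)-\chi(y)$. Write this difference as
$$\sum_\theta\bigl(\chi_\theta(yx)-\chi_\theta(y)\bigr),$$
where $\theta$ runs over the $y$-invariant irreducible characters of $Q$, and $\chi_\theta$ is the trace on the $\theta$-isotypic component.

*Linear $\theta$.* The summand is $(\theta(x)-1)\chi_\theta(y)$. If $p=2$, then $\theta(x)=\pm1$, so the summand is even. Let $p$ be odd. The value $\chi_\theta(y)$ is constant on $S$-orbits. If $\theta$ is trivial on $Z$, the sum of $\theta(x)-1$ over its orbit is $0$ or $-q_1$. Otherwise $Q=Z$, and this sum is $0$ or $(\pm\sqrt{\pm q_1}-q_1)/2$.

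*Nonlinear $\theta$.* Extend $\theta$ to a character $\tilde\theta$ of $Q\langle y\rangle$. Then $\chi_\theta$ is $\tilde\theta$ times a character of $\langle y\rangle$. The endomorphism algebra of the representation $\theta$ is a direct sum of lines indexed by $\bar Q=Q/Z(Q)$. Conjugation by $yx$ permutes these lines as $y$ does, and acts on the fixed lines through a linear character of $C_{\bar Q}(y)$. Hence
$$|\tilde\theta(yx)|^2\in\{0,\ |C_{\bar Q}(y)|\}\qquad\text{for all }x\in Q.$$
As $y$ is unipotent and $\mathbb F_{q_1}$-linear, $\chi_\theta(yx)$ and $\chi_\theta(y)$ are divisible by $\sqrt{q_1}$. This proves (ii).

If $p=2$, squaring in $\mathbf Q$ is the quadratic form $\sum N_{\beta\gamma}c_\beta c_\gamma$, which induces a nondegenerate form on $\bar Q$. The element $y$ lies in the connected group $[\mathbf M,\mathbf M]$, which preserves this form. So $y$ has Dickson invariant $0$, and its fixed space has even dimension. Thus $|C_{\bar Q}(y)|\ge q_1^2$, which proves (i).

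For (iii) we may assume that $q_1=p$. Only the characters $\theta$ that are nontrivial on $Z$ remain to be treated. For $1\ne\psi\in\operatorname{Irr}Z$, the character of $[\mathbf M,\mathbf M]^F\ltimes Q$ on the $\psi$-eigenspace is $\omega_\psi\sigma_\psi$. Here $\omega_\psi$ is the Weil character [Gé], equal to $\psi$ if $Q=Z$, and $\sigma_\psi$ is a character of $[\mathbf M,\mathbf M]^F$ or zero.

Since $\alpha_0$ is primitive, its kernel is connected. By Lang's theorem, $\mathbf T^F$ permutes the $\psi\neq1$ transitively. So $m=\sigma_\psi(1)$ does not depend on $\psi$, and (ii) gives $\sigma_\psi(y)\equiv m \pmod{\sqrt p}$. Together with the divisibilities above (grouping into $S$-orbits if $Q=Z$), this gives
$$\sum_{\psi\ne1}\bigl(\omega_\psi(yx)-\omega_\psi(y)\bigr)\sigma_\psi(y)\equiv m\sum_{\psi\ne1}\bigl(\omega_\psi(yx)-\omega_\psi(y)\bigr)\pmod p.$$
The last sum is Galois invariant and divisible by $\sqrt p$. Hence it is divisible by $p$. ∎

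*Proof of Theorem C.* The group $\mathbf H=C_{\mathbf G}(s)$ is connected reductive of maximal rank. The roots of $\mathbf G$ are primitive unless $\mathbf G$ is symplectic. Applying Proposition 2.1 to each eigenspace of $s$ gives the congruence.

Now suppose that $\chi^\circ$ is irreducible. Realize $\chi$ over the ring of integers $O'$ of a finite extension of $O[1/p]$. All values of $\chi$ lie in the complete local ring $R=O+pO'$. By Carayol's theorem [C, Théorème 2], a residually absolutely irreducible representation with traces in $R$ can be realized over $R$.

Choose an $O$-linear map $\phi:O'\to O$ with $\phi(1)=1$. For $a,b\in O$ and $x,y\in O'$ we have
$$(a+px)(b+py)=ab+p(ay+bx)+p^2xy.$$
So $\phi$ induces a ring homomorphism $R\to O/p^2$, which gives the lift. ∎

## 3. Proof of Theorem B

In this section "lifts" means "lifts mod $p^2$". We call $\ell_i=\langle\lambda,\alpha_i^\vee\rangle$ the *labels* of $\lambda$, and write $L(\lambda)=L[\ell_1,\ell_2,\dots]$ for the simple module.

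A direct summand of a module that lifts also lifts. Indeed, the off-diagonal blocks of the lifted matrices are divisible by $p$, so the diagonal blocks form representations.

For a set $J$ of simple roots, let $\mathbf G_J$ be the derived group of the corresponding Levi subgroup. A *$J$-layer* of $L(\lambda)$ is the sum of the weight spaces in one coset of $\mathbb ZJ$. We use three facts.

* The layer containing $\lambda$ is a simple $\mathbf G_J$-module [Sm].
* If $\mu$ is a maximal weight of a layer $N$, and the Weyl module $\Delta_J(\mu)$ is simple, then it is a direct summand of $N$. Indeed, there are maps $\Delta_J(\mu)\to N\to\nabla_J(\mu)$ with nonzero composite.
* Suppose that $L(\lambda)$ lifts for $G$, and that $H\le\mathbf G_J$ is $\mathbf G$-conjugate to a subgroup of $G$. Then every summand of every $J$-layer lifts for $H$.

### 3.1. Two obstructions

**Lemma 3.1.** *Let $0\le r<q$. If $L[r]$ lifts for $SL_2(q)$, then $r\in\{0,q-1\}$, or $q=p$ and $r=p-2$.*

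*Proof.* We may assume that $q=p^f>2$. Let $x(t)$ parametrize the negative root group, and let $[t]\in O$ be the Teichmüller lift. Following Raynaud [R], put
$$X_i=\sum_{t\ne0}[t]^{-p^i}x(t)\qquad(i\in\mathbb Z/f).$$
The additive character $t\mapsto\zeta_p^{\operatorname{Tr}(ct)}$ sends $X_i$ to $[c]^{p^i}g$, where $g$ is a Gauss sum congruent to $1-\zeta_p$ modulo $(1-\zeta_p)^2$. Hence
$$X_i^p=g^{p-1}X_{i+1},\qquad g^{p-1}\in pO^\times .$$

Write $r=\sum r_ip^i$ in base $p$. The element $-X_i$ acts on $L[r]$ as the $p^i$-th divided power of the lowering operator. By Steinberg's tensor product theorem,
$$L[r]\cong k[X_0,\dots,X_{f-1}]/(X_i^{r_i+1}:i),$$
with generator the highest weight vector $v$.

In a lift, $X_i^{r_i+1}\tilde v$ is divisible by $p$. Applying $X_i^{p-1-r_i}$ and dividing by $p$ gives
$$X_{i+1}v\in X_i^{p-1-r_i}L[r].$$
If $f=1$, this means that $r=0$ or $r\ge p-2$. If $f>1$, it says that $r_i<p-1$ implies $r_{i+1}=0$. So all digits equal $p-1$, or all equal $0$. ∎

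For natural modules, obstructions like the next one go back to Sah [Sa].

**Lemma 3.2.** *The following modules do not lift:*

* *(i) $L[a,b]$ with $0\le a,b\le 2$ and $a\ne b$, for $SL_3(3)$ and $SU_3(3)$;*
* *(ii) $L[a,b,c]$ with $0\le a,b,c\le1$ and $a\ne c$, for $SL_4(2)$ and $SU_4(2)$;*
* *(iii) $L[1,0]$ and $L[0,1]$, for $Sp_4(2)$.*

*Proof.* Let $V$ be the natural module, of dimension $n=3$ or $4$. The group contains a regular unipotent element $u$, of order $n$, and a transvection $z$ commuting with $u$. For a module $N$ that is free over $k\langle u\rangle$, let $\delta(N)$ be the determinant of $z$ over $k\langle u\rangle$. Put $\Sigma=\sum_{i<n}u^i$. Then $\delta(V)$ and $\delta(V^*)$ have the form $1+c\Sigma$ with $c\ne0$.

A module with such a determinant does not lift. Indeed, a lift would be free over $(O/p^2)\langle u\rangle$, and the determinant $\tilde\delta$ of $z$ would satisfy $\tilde\delta^p=1$. But $\Sigma^2=n\Sigma$ gives $\tilde\delta^p=1+pc\Sigma\ne1$.

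If $N$ is free and $N'$ is any module, filtering $N'$ by trivial $\langle u,z\rangle$-modules gives $\delta(N\otimes N')=\delta(N)^{\dim N'}$. This is $1$ when $p\mid\dim N'$. Now use the decompositions
$$V\otimes V=L[2,0]\oplus V^*,\qquad L[2,0]\otimes V^*=L[2,1]\oplus V\qquad(p=3),$$
$$V\otimes\Lambda^2V=L[1,1,0]\oplus V^*\qquad(p=2).$$
They show that $L[2,0]$, $L[2,1]$ and $L[1,1,0]$ are free, with determinants of the forbidden form. The remaining modules are duals of those treated, or, in (iii), the twist of $V$ by the graph automorphism. ∎

All modules in (i) and (ii) are simple Weyl modules. Their dimensions are $3,6,15$ and $4,20$.

Lemma 3.1 proves Theorem B(a). From now on, let $\lambda$ be $q$-restricted, and suppose that $L(\lambda)$ lifts.

### 3.2. The case $q\ge4$

For $q=p$ this case is essentially the Jordan block argument of [TZ1].

For each simple root, the standard subgroup $SL_2(q)$ is $\mathbf G$-conjugate to a subgroup of $G$. For twisted $G$ this follows by using the highest root, since all roots are then conjugate. By Lemma 3.1, each label is $0$ or $q-1$, or $p-2$ with $q=p$.

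For adjacent nodes $i,j$, put $c=-\langle\alpha_j,\alpha_i^\vee\rangle$ and $c'=-\langle\alpha_i,\alpha_j^\vee\rangle$. Let $N$ be the $\{\alpha_i\}$-layer through $\lambda-\alpha_j$.

Suppose that $\ell_i=0\ne\ell_j$. Then $N$ is generated by the nonzero vector $f_jv$, where $v$ is a highest weight vector and $f_j$ is the lowering operator. The contravariant form is nondegenerate on $N$, so $N=L[c]$. By Lemma 3.1, $c=3$ and $q\in\{4,5\}$, which is excluded. So the labels are all zero or all nonzero.

It remains to exclude $q=p\ge5$ with $\ell_i=p-2$ and $\ell_j\in\{p-2,p-1\}$. The layer of $\Delta(\lambda)$ corresponding to $N$ has the character of $\Delta[p-2]\otimes\Delta[c]$. Its composition factor $L[p-2-c]$ is the only one in its $SL_2$-block. It has highest weight $\lambda-\gamma$, where $\gamma=s_i\alpha_j$.

If this factor survives in $N$, it is a direct summand, and Lemma 3.1 gives $p=5$ and $c=3$. Otherwise it lies in another composition factor of $\Delta(\lambda)$. As the top layer of $\Delta(\lambda)$ is simple, that factor is $L(\lambda-\gamma)$. The linkage principle gives $|\lambda+\rho|^2\equiv|\lambda+\rho-\gamma|^2\pmod p$, that is,
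$$1\equiv\langle\lambda+\rho,\gamma^\vee\rangle\equiv\ell_j+1-c'\pmod p .$$
So $p=5$ and $c'=3$. In both cases $G=G_2(5)$. This proves (b).

### 3.3. The case $q=3$

For every subdiagram $J$ of type $A_2$, the group $\mathbf G_J$ contains an $SL_3(3)$ or $SU_3(3)$ that is $\mathbf G$-conjugate to a subgroup of $G$. For twisted groups this holds because all $A_2$-subsystems are conjugate and one of them is $F$-stable. By Lemma 3.2(i), the two labels on $J$ are equal.

Suppose that a subdiagram $A_3$ has labels $1,1,1$. The $\{\alpha_1,\alpha_2\}$-layer through $\lambda-\alpha_3$ then has the summand $L[1,2]$, a contradiction. This settles the simply laced types.

For $B_n$ and $F_4$, consider the subdiagram $B_3$, with labels $a,a,b$ and $\alpha_3$ short. We must show that $a=b\in\{0,2\}$. If $a<2$ and $b\ne0$, the same layer has the summand $L[a,a+1]$. If $(a,b)=(1,0)$, its highest weight is $\lambda-\alpha_2-\alpha_3$, and it has the summand $L[2,0]$. Both are impossible.

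Let $a=2$ and $b<2$. The top layer for the subdiagram $B_2$ is a simple Weyl module for $Sp_4$. It has highest weight $(2,2)$ or $(3,2)$ in the standard coordinates, and dimension $14$ or $40$ [Lü]. Restrict it to $SL_2\times SL_2$.

* In dimension $14$, the weights with both coordinates odd form a summand $L[1]\boxtimes L[1]$.
* In dimension $40$, the weights of parity (odd, even) form a summand with the character of $(\Delta[3]\oplus L[1])\boxtimes L[2]\ \oplus\ L[1]\boxtimes L[0]$. Since $L[2]$ and $L[0]$ lie in different blocks, $L[1]\boxtimes L[0]$ splits off.

The subgroup $SL_2(9)$ of $Sp_4(3)$ is conjugate to $\{(g,g^{(3)})\}\le SL_2\times SL_2$. For it, these summands are $L[4]$ and $L[1]$, contrary to Lemma 3.1. This proves (c).

### 3.4. The case $q=2$

Let $J$ be a subdiagram $A_3$ contained in a subdiagram $A_4$. All such $J$ are conjugate under the Weyl group. So $\mathbf G_J$ contains an $SL_4(2)$ or $SU_4(2)$ that is $\mathbf G$-conjugate to a subgroup of $G$.

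By Lemma 3.2(ii), the labels on any $A_4$ are $a,b,a,b$. If they are $0,1,0,1$, the $\{\alpha_1,\alpha_2,\alpha_3\}$-layer through $\lambda-\alpha_4$ has the summand $L[0,1,1]$, which is impossible. By symmetry $a=b$. In the simply laced cases every edge lies in an $A_4$, so all labels are equal.

For $Sp_{2n}(2)\cong Spin_{2n+1}(2)$ with $n\ge5$, we get $\ell_1=\dots=\ell_{n-1}$. Lemma 3.2(iii) gives $\ell_{n-1}=\ell_n$. This proves (d). ∎

## 4. Theorem A outside the groups $Sp_{2n}(p)$, $p$ odd

Theorems B and C settle all these groups except the following.

**Small groups.** The ordinary and $p$-modular character tables of
$$SL_3(2),\ SL_4(2),\ SU_4(2),\ Sp_6(2),\ \Omega_8^\pm(2),\ {}^3D_4(2),\ SL_3(3),\ SU_3(3),\ G_2(3),\ G_2(4)$$
are in [A, JLPW]. Besides $1$ and $St$, they give exactly the first four columns of the table in Theorem A. All characters of $G_2(5)$ are $5$-rational [A], so [TZ1] applies to that group.

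**$Sp_8(2)$ and $F_4(2)$.** Apply Theorem C and Lemma 3.2, and take dimensions from [Lü].

For $Sp_8(2)$ we get $\ell_1=\ell_3=\ell_4$. Besides $1$ and $St$, this leaves the dimensions $26$ and $3936$. Neither divides $|G|$.

For $F_4(2)$ we get $\ell_2=\ell_3$. Here
$$L(\lambda)=L[\ell_1,\ell_2,0,0]\otimes L[0,0,\ell_3,\ell_4],$$
and the factors have dimensions among $1,26,246,4096$. Besides $1$ and $St$, this leaves $26$, $676$ and multiples of $246$. But the least nontrivial character degree is $833$, and $41\nmid|G|$.

**Suzuki and Ree groups.** Let $q_0=p^f$, with $f\ge3$ odd. We compare degrees, as in [TZ2]. By Steinberg's tensor product theorem, the Brauer degrees are products of the numbers in the second column below. By the known lists of degrees [GM, M], every ordinary degree other than $1$ and $St(1)$ is divisible by a number in the third column.

| group | factors of Brauer degrees | divisors of ordinary degrees |
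|---|---|---|
| ${}^2B_2(q_0)$ | $4$ | $q_0-1,\ q_0^2+1$ |
| ${}^2G_2(q_0)$ | $7,\ 27$ | $(q_0-1)/2,\ q_0^2-q_0+1$ |
| ${}^2F_4(q_0)$ | $26,\ 246,\ 4096$ | $q_0-1,\ q_0^4-q_0^2+1$ |

By Zsigmondy's theorem, the first number in the third column has a prime divisor modulo which $p$ has order $f$. The second has one with order $4f$, $6f$ or $12f$, respectively. The order of $3$ modulo $7$ is $6$, and the orders of $2$ modulo $3,13,41$ are $2,12,20$. So none of these primes divides a Brauer degree. ∎

## 5. Orbit characters of $Sp_{2n}(p)$

From now on $G=Sp_{2n}(p)$ with $p$ odd. We write weights in the standard coordinates of $X=\mathbb Z^n$. The Weyl group $W$ consists of the signed permutations, $\varepsilon$ is its sign character, and $\rho=(n,\dots,1)$. Let $|\mu|$ be the sum of the coordinates of $\mu$.

Fix $\chi\in\operatorname{Irr}G$ such that $\chi^\circ$ is the Brauer character of $L(\lambda)$, with $\lambda$ restricted. Put
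$$\mu^0=(p-1)\rho-\lambda,\qquad K=\mu^0_1=n(p-1)-\lambda_1 .$$
For dominant $\mu$, let $s_\mu=\sum_{\eta\in W\mu}e^\eta$ and $f(\mu)=\langle\chi,s_\mu\cdot St\rangle$.

### 5.1. A consequence of linkage

**Lemma 5.1.** *We have $f(\mu^0)=1$. If $f(\mu)\ne0$, then $|\mu|\ge|\mu^0|$. If moreover $\mu_1\le K+p-2$, then $\mu\in W\mu^0+pX$.*

*Proof.* We have $St=|W|^{-1}\sum_w\varepsilon(w)\operatorname{Ind}_{T_w}^G1$, and $\operatorname{Irr}T_w=X/(p-w)X$. Counting torus invariants gives the Chastkofsky–Jantzen formula (see [Hu]): for $h\in\mathbb Z[X]^W$,
$$\langle h,St\rangle=\sum_{\nu\text{ dominant}}\Bigl(\text{coefficient of }e^{p(\nu+\rho)}\text{ in }h\sum_w\varepsilon(w)e^{w(\nu+\rho)}\Bigr).$$

Take $h=s_\mu\operatorname{ch}L(\lambda)$, so that the left side is $f(\mu)$. The term indexed by $\nu$ vanishes unless $\mu\ge\mu^0+(p-1)\nu$ in the dominance order. This gives the first two claims.

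If $\mu_1\le K+p-2$, only $\nu=0$ can contribute. By the linkage principle, $\operatorname{ch}L(\lambda)\sum_w\varepsilon(w)e^{w\rho}$ is supported on $W(\lambda+\rho)+pX$. This gives the last claim. ∎

Take variables $a_m=a_{-m}$ for $m\in\mathbb Z$. Write $a^\eta=a_{\eta_1}\cdots a_{\eta_n}$, and put
$$\Phi=\sum_{\mu\text{ dominant}}f(\mu)\,a^\mu .$$
Passing to *level $N$* means setting $a_m=0$ for $|m|>N$.

Let $\mathbb D$ be the torus of even functions $t:\mathbb Z/p\to\mathbb C^\times$, acting by $a_m\mapsto t(m)a_m$. Call a polynomial *homogeneous* if $\mathbb D$ acts on it by a character. Equivalently, all its monomials have the same multiset of residues $\pm m\bmod p$.

Divisors of a nonzero homogeneous polynomial are homogeneous. So Lemma 5.1 gives:

> **(H)** Every factor of $\Phi$ is nonzero at level $K$, and is homogeneous at every level $\le K+p-2$.

### 5.2. Factorization of $\Phi$

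Let $\chi$ lie in the Lusztig series of $s\in SO_{2n+1}(p)$, and let $C$ be the group of rational points of the connected centralizer of $s$. Identify $k^\times$ with $\mathbb Z_{(p)}/\mathbb Z$. Then $C$ is a direct product of groups $H$, one for each orbit $\{\pm p^i\xi\}$ of eigenvalues of $s$:

* $H=SO_{2m+1}(p)$, for $\xi=0$;
* $H=SO^\pm_{2m}(p)$, for $\xi=\frac12$;
* $H$ is general linear or unitary otherwise. It is $U_m(p^e)$ when $p^e\xi\equiv-\xi$ with $e\ge1$ minimal.

Lusztig's Jordan decomposition ([L2], [DM, Ch. 13]) attaches to $\chi$ a character $\psi$ of $C$. It is the sum of an orbit of unipotent characters under the full centralizer of $s$. It satisfies
$$\langle\chi,R_T^G(s)\rangle=\pm\langle\psi,R_T^C(1)\rangle,$$
with a sign independent of $T$. The orbit has one element, except possibly on a factor $SO^+_{2m}(p)$.

We have $s_\mu\cdot St=|W|^{-1}\sum_w\varepsilon(w)\sum_{\eta\in W\mu}R_{T_w}(\eta)$. Write $\eta=px-wx$ with $x\in\mathbb Z_{(p)}^n$. Then $x\bmod X$ is the semisimple element dual to $(T_w,\eta)$. Fix a representative $\bar x$ of $s$. Up to a nonzero constant,
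$$\Phi=\sum_w\varepsilon(w)\,\langle\psi,R^C_{T_w}(1)\rangle\sum_{x\equiv\bar x}a^{px-wx},$$
where $w$ runs over the coset of the Weyl group of $C$ that parametrizes its maximal tori. Therefore $\Phi$ is a constant times a product $\prod_H\Phi_H$, where $\Phi_H$ is the analogous sum for $H$. We ignore nonzero constants from now on.

Consider the transfer matrix
$$A=(a_{px-y})_{x,y\in\mathbb Z_{(p)}},$$
with entry $0$ when $px-y\notin\mathbb Z$. It commutes with the involution $\iota:x\mapsto-x$. The inner sum above is a product over the cycles of $w$, as follows.

* Let $\xi\in\{0,\frac12\}$, and restrict $A$ to $\xi+\mathbb Z$. A positive $l$-cycle contributes $\operatorname{tr}A^l$, and a negative one contributes $\operatorname{tr}A^l\iota$. Let $A_\pm$ be the restrictions of $A$ to the $\pm1$-eigenspaces of $\iota$. By Schur–Weyl duality, averaging against the character $E_{\alpha,\beta}$ of $W(B_m)$ gives $S_\alpha(A_+)S_\beta(A_-)$, where $S_\alpha$ is the Schur function.
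* For $H=U_m(p^e)$, an $l$-cycle of the symmetric group contributes $\operatorname{tr}B^l$, where $B=A^e\iota$ on $\xi+\mathbb Z$.

These traces are sums over walks $x_0,x_1,\dots$ that end at $\pm x_0$. At level $N$, look at a step where $|x_i|$ is largest. This shows that every walk satisfies
$$|x_i|\le N/(p-1). \tag{1}$$
Equality forces the walk to be constant. So the inequality is strict for walks ending at $-x_0$, unless $N=0=\xi$. In particular, at level $N$ the nonzero eigenvalues of these matrices can be computed using only the indices allowed by (1).

### 5.3. Cuspidal factors

Call $H$ a *cuspidal factor* if it is one of the following groups, with $d\ge1$, and $\psi$ is cuspidal on it. We attach to it integers $r$ and $N$.

| type | $H$ | $m$ | $r$ | $N$ |
|---|---|---|---|---|
| B | $SO_{2m+1}(p)$ | $d(d+1)$ | $2d+1$ | $(d+1)(p-1)$ |
| D | $SO_{2m}^{\pm}(p)$, sign $(-1)^d$ | $d^2$ | $2d$ | $(d+\frac12)(p-1)$ |
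| U | $U_m(p^e)$ | $d(d+1)/2$ | $d+1$ | $(d+1)(p-1)/2$ |

If $\chi$ is cuspidal, then every nontrivial factor of $C$ is cuspidal [GM, Ch. 3–4].

**Lemma 5.2.** *Let $H$ be a cuspidal factor. At level $N$, restrict all indices to $|x|<r/2$. Then*
$$\Phi_H=\prod_{i,j}(\beta_i^+-\beta_j^-)\quad\text{in types B and D},\qquad \Phi_H=\prod_{i<j}(\beta_i+\beta_j)\quad\text{in type U},$$
*where $\beta_i^\pm$ and $\beta_i$ are the eigenvalues of $A_\pm$ and $B$. This polynomial is nonzero and homogeneous.*

*Proof.* The function $c(w)=\langle\psi,R_{T_w}^H(1)\rangle$ is supported on elements all of whose cycles are negative. The sign $\varepsilon$ is constant on these elements.

In type U, $c$ is, up to sign, the character of the symmetric group $\mathfrak S_m$ labelled by $(d,d-1,\dots,1)$. So $\Phi_H=S_{(d,\dots,1)}(B)$, which involves only traces of odd powers of $B$.

In types B and D, extend $c$ by zero to $W(B_m)$. By Lusztig's multiplicity theorem [L1, 4.23], $c$ is orthogonal to $E_{\gamma,\varnothing}$ unless the symbol of $(\gamma,\varnothing)$ has the same entries $0,1,\dots,r-1$ as the cuspidal symbol. This forces $\gamma=(d^{\,d+1})$ in type B and $\gamma=(d^{\,d})$ in type D. So the push-forward of $c$ to $\mathfrak S_m$ is a multiple of the character $\gamma$. Hence $\Phi_H$ is $S_\gamma$ evaluated at the power sums
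$$\operatorname{tr}A^l\iota=\operatorname{tr}A_+^l-\operatorname{tr}A_-^l .$$

By the strict form of (1), at level $N$ only the $r$ indices with $|x|<r/2$ in each coset matter. The matrices $A_\pm$ then have sizes $(d+1,d)$ or $(d,d)$, and $B$ has size $d+1$. The stated products are the classical factorizations of rectangular and staircase Schur functions [Mac, I.3, Examples].

At level $N-(p-1)$, only $r-2$ indices matter. Padding with zero eigenvalues shows that the products then vanish. By (H), $K>N-(p-1)$. So $K+p-2\ge N$, and $\Phi_H$ is homogeneous at level $N$.

To see that it is nonzero, we use the carries matrix of Holte [Ho]. Specialize
$$\sum_m a_mz^m=\bigl(z^{-(p-1)/2}+\dots+z^{(p-1)/2}\bigr)^r,$$
which is allowed since $r(p-1)/2\le N$. This function vanishes to order $r$ at the nontrivial $p$-th roots of unity. So for a polynomial $g$ of degree $<r$, and for $|y|<r/2$,
$$\sum_{|x|<r/2}g(x)\,a_{px-y}=\frac1p\sum_m a_m\,g\Bigl(\frac{m+y}{p}\Bigr).$$
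In the bases $1,x,\dots,x^{r-1}$, the matrix $A$ is therefore triangular with diagonal $p^{r-1},\dots,p,1$, and $\iota$ is diagonal with entries $\pm1$. The eigenvalues in question have distinct absolute values, so the products are nonzero. ∎

**Lemma 5.3.** *In Lemma 5.2, let $a^0$ be a complex point of level $N$. Suppose that, at $a^0$, a number $\beta\neq0$ is a simple eigenvalue of both $A_+$ and $A_-$. In type U, suppose instead that $\beta$ and $-\beta$ are simple eigenvalues of $B$. Then this coincidence of eigenvalues persists at $ta^0$ for all $t\in\mathbb D$ near $1$.*

*Proof.* The difference of the two eigenvalues (in type U, their sum) is a holomorphic germ $h$ at $a^0$, and it divides $\Phi_H$. Let $D$ be the vector field of a one-parameter subgroup of $\mathbb D$. Then $D\Phi_H\in\mathbb C\,\Phi_H$. The ring of germs is factorial of characteristic zero, so every irreducible factor $\pi$ of $\Phi_H$ divides $D\pi$. Hence $h$ divides $Dh$. Along the flow of $D$, the function $h$ therefore solves a linear differential equation with initial value $0$. ∎

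**Proposition 5.4.** *If $H$ is a cuspidal factor, then one of the following holds:*

* *(i) $H=SO_2^-(p)$ and $(p+1)/2\le K\le(p+5)/2$;*
* *(ii) $H=U_1(p)$, $\xi=\pm1/(p+1)$ and $K=1$.*

*Proof.* In each example below, the unlisted variables are $0$, and the parameter $t$ moves the point along a $\mathbb D$-orbit. Eigenvalues are computed using (1).

*Type B.* Take $a_0=t$ and $a_{p+1}=-1$. The nonzero eigenvalues are $t,-1$ for $A_+$ and $1$ for $A_-$. When $p=3$, each matrix may have one more eigenvalue $-1$. At $t=1$, the eigenvalue $\beta=1$ contradicts Lemma 5.3.

*Type D, $d\ge2$.* In the following examples only the indices $\pm\frac12,\pm\frac32$ matter. For $p\ge5$, take $a_{(p+1)/2}=t$ and $a_{3(p+1)/2}=-1$. Then $A_\pm=\pm\operatorname{diag}(t,-1)$. For $p=3$, take $a_0=a_3=t$, $a_2=1$ and $a_4=2$. Then
$$A_+=\begin{pmatrix}1&2t\\2&t\end{pmatrix},\qquad A_-=\begin{pmatrix}-1&0\\2&t\end{pmatrix},\qquad\det(A_++1)=2-2t .$$
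In both cases $t=1$ and $\beta=-1$ contradict Lemma 5.3.

*Type D, $d=1$.* Here
$$\Phi_H=a_{(p+1)/2}+a_{3(p+1)/2}+\cdots .$$
The first two indices are not congruent up to sign modulo $p$. By (H), $K\ge(p+1)/2$ and $K+p-2<3(p+1)/2$. This is (i).

*Type U.* At level $p-1$, the matrix $B$ reduces to a $2\times2$ matrix $B'$. Its determinant is nonzero, by the specialization in Lemma 5.2 with $r=2$. The determinant is homogeneous, because $\mathbb D$ rescales the columns of $A$.

We claim that $\operatorname{tr}B'$ is homogeneous. Otherwise, on a generic $\mathbb D$-orbit it is a Laurent polynomial with at least two terms. So it vanishes at some point of the orbit but on no open subset, while $\det B'$ has no zero there. This contradicts Lemma 5.3.

Suppose that $e\ge2$. For $i\in\mathbb Z$, choose $x_i\equiv p^i\xi$ with $|x_i|<\frac12$, and put $m_i=px_i-x_{i+1}$. Then $|m_i|\le(p-1)/2$ and $m_{i+e}=-m_i$, and some $m_i$ is nonzero. The monomial $a_{m_1}\cdots a_{m_e}$ occurs in $\operatorname{tr}B'$, whose coefficients are nonnegative.

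If $m_i\ne0$, it has the same sign $\sigma$ as $x_i$. Replace $x_i$ by $x_i-\sigma$. This replaces $m_{i-1},m_i$ by $m_{i-1}+\sigma,\ m_i-p\sigma$, and gives another monomial of level $p-1$. Homogeneity forces $m_{i-1}+\sigma\equiv-m_{i-1}\pmod p$, that is, $m_{i-1}=\sigma(p-1)/2$. Repeating the argument, all the $m_j$ with $j\le i$ have sign $\sigma$. This contradicts $m_{i-e}=-m_i$.

So $e=1$. Up to sign, $\xi=c/(p+1)$ with $1\le c\le(p-1)/2$, and
$$\operatorname{tr}B=a_c+a_{p+1-c}+\cdots .$$
Homogeneity at level $p-1$ forces $c=1$. If $d=1$, then $\Phi_H=a_1+a_p+\cdots$, and (H) gives $K=1$. This is (ii).

Finally let $d\ge2$, so that $N\ge p$. At level $p$, the matrix $B$ reduces to
$$\begin{pmatrix}a_p&a_{p-1}&a_{p-2}\\a_0&a_1&a_2\\a_p&0&0\end{pmatrix}.$$
For $p\ge5$ take $a_1=1$ and $a_p=t$. For $p=3$ take $a_1=a_2=1$ and $a_0=a_3=t$. In both cases there are exactly two nonzero eigenvalues, and their sum is $1+t$. At $t=-1$ this contradicts Lemma 5.3. ∎

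Each of the two factors in Proposition 5.4 occurs at most once in $C$, and their conditions on $K$ are incompatible. This proves:

**Corollary 5.5.** *For $n\ge2$, no cuspidal character of $Sp_{2n}(p)$ is irreducible modulo $p$.*

## 6. Theorem A for $Sp_{2n}(p)$

For $n=1$, the result is read from the classical decomposition matrix of $SL_2(p)$ [Hu].

The Weil characters are irreducible modulo $p$, with highest weights
$$\Bigl(\tfrac{p-1}2,\dots,\tfrac{p-1}2\Bigr)\quad\text{and}\quad\Bigl(\tfrac{p-1}2,\dots,\tfrac{p-1}2,\tfrac{p-3}2\Bigr)$$
by [ZS]. They are the characters with $C=SO_{2n}^\pm(p)$ and $\psi=1$.

The tables [A, JLPW] settle $Sp_4(3)$. They also show that the two characters of degree $52$ of $Sp_4(5)$ are irreducible modulo $5$.

It remains to show that there are no further examples. Let $n\ge2$, and keep the notation of §5.

### 6.1. The cuspidal support

Let $V$ be a lattice affording $\chi$, and let $M\ltimes U$ be a standard parabolic subgroup. The sublattice $V^U$ is pure, so its reduction embeds in $L(\lambda)^U$. The latter is the simple $kM$-module of highest weight $\lambda$ [Sm]. Hence each Harish-Chandra restriction of $\chi$ is either zero, or irreducible with irreducible reduction of highest weight $\lambda$.

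Choose $M=\prod GL_{n_i}(p)\times Sp_{2m}(p)$ minimal with nonzero restriction $\tau$. Then $\tau$ is cuspidal and $N_G(M)$-invariant.

By Corollary 5.5, $m\le1$. By §4, applied to $SL_{n_i}(p)$, every $n_i$ is at most $2$. On a factor $GL_2(p)$, the character $\tau$ would reduce to a self-dual module $\operatorname{Sym}^{p-2}\otimes\det^c$. This requires $2c+p-2\equiv0\pmod{p-1}$, which is impossible as $p$ is odd. Therefore
$$M=GL_1(p)^{n-m}\times Sp_{2m}(p),\qquad\tau=\eta^{\otimes(n-m)}\otimes\tau_0,\qquad\eta^2=1,$$
and $\eta$ reduces to $t\mapsto t^{\lambda_1}$. In particular, $(p-1)/2$ divides $\lambda_1$ and $K$. If $m=1$, then $\tau_0$ has degree $p-1$ or $(p-1)/2$.

### 6.2. The case $n=2$, $p\ge5$

If $\chi$ is $p$-rational, it is realizable over $O$ by Carayol's theorem. Then $\chi\in\{1,St\}$ by Theorem B. This covers the case $m=0$, $\eta=1$.

If $\tau_0(1)=p-1$, then $C$ has a factor $U_1(p)$. So $K=1$ by Proposition 5.4, which is not divisible by $(p-1)/2$.

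The remaining cases are listed below, with the degrees given by the Jordan decomposition.

| $m$ | $\eta$ | $C$ | $\lambda_2$ | possible values of $\chi(1)$ |
|---|---|---|---|---|
| 0 | $\ne1$ | $SO_4^+$ | $\frac{p-1}2$ | $\frac{p^2+1}2,\ \ p(p^2+1),\ \ \frac{p^2(p^2+1)}2$ |
| 1 | $\ne1$ | $SO_4^-$ | $\frac{p-3}2$ | $\frac{p^2-1}2,\ \ \frac{p^2(p^2-1)}2$ |
| 1 | $1$ | $SO_3\times SO_2^-$ | $\frac{p-3}2$ | $\frac{(p-1)(p^2+1)}2,\ \ \frac{p(p-1)(p^2+1)}2$ |

The character of degree $p(p^2+1)$ is the only one of that degree in its series. So it is $p$-rational, and is excluded.

Since $\lambda_2\le(p-1)/2$, Weyl's dimension formula gives
$$\chi(1)\le\frac{p(p+1)(2p+1)(3p+1)}{24}<\frac{p(p-1)(p^2+1)}2 .$$
This excludes the last degree in each row.

Apart from the Weil characters, only $\chi(1)=(p-1)(p^2+1)/2$ remains. In that case $\lambda=(p-1,\frac{p-3}2)$ and $K=p-1$. Proposition 5.4(i) gives $p\le7$. For $p=7$ we have $\dim L(\lambda)=149$ [Lü], whereas $\chi(1)=150$. So $p=5$ and $\chi(1)=52$.

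We call the characters of degree $(p-1)(p^2+1)/2$ with $p\in\{3,5\}$ *exceptional*. In both cases they lie in the third row, and $\lambda=(p-1,\frac{p-3}2)$.

### 6.3. The case $n\ge3$

For $2\le j\le n$, Harish-Chandra restriction to $GL_1(p)^{n-j}\times Sp_{2j}(p)$ gives a character $\chi_j$ of $Sp_{2j}(p)$ with irreducible reduction.

Restriction to $GL_{n-m}(p)\times Sp_{2m}(p)$ gives a constituent of multiplicity one of the principal series of $GL_{n-m}(p)$ attached to $\eta\circ\det$. Such a constituent is a twist of $1$ or of $St$. So the labels of $\lambda$ satisfy
$$\ell_1=\dots=\ell_{n-m-1}\in\{0,p-1\}.$$

If $m=0$, then $\chi_2$ is trivial, Steinberg or Weil. Hence $\lambda$ is the highest weight of the corresponding module for $G$. By its series and its degree, $\chi$ is trivial, Steinberg or Weil. In the same way, if $m=1$, $\chi_2$ is Weil and $\ell_1=0$, then $\chi$ is Weil.

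Two cases remain, both with $m=1$. Replacing $\chi$ by $\chi_3$, we may assume that $n=3$.

*Case 1: $\chi_2$ is Weil and $\ell_1=p-1$.* Then $C=SO_6^-(p)$, and
$$\lambda=\Bigl(\tfrac{3(p-1)}2,\tfrac{p-1}2,\tfrac{p-3}2\Bigr),\qquad|\mu^0|=\tfrac{7p-5}2 .$$
The unipotent characters of $C$ are almost characters, up to sign. By §5.2,
$$\Phi=S_\alpha(A_+)S_\beta(A_-)-S_\beta(A_+)S_\alpha(A_-),\qquad|\alpha|+|\beta|=3 .$$
The pair $\{(1^3),\varnothing\}$ corresponds to $\psi=1$, that is, to a Weil character, which has a different highest weight. So $\alpha$ and $\beta$ have at most two rows.

Keep only the variables $u=a_{(p+1)/2}$, $v=a_{(p-3)/2}$ and $z=a_{(3p-1)/2}$. Then
$$A_\pm=\begin{pmatrix}\pm u&v\\z&0\end{pmatrix}.$$
So $\Phi$ becomes $\pm2S_\alpha(A_+)S_\beta(A_+)$, which is a nonzero combination of $u^3$ and $uvz$. Hence $f(\mu)\ne0$ for some $\mu$ with $|\mu|\le(5p-3)/2<|\mu^0|$. This contradicts Lemma 5.1.

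*Case 2: $\chi_2$ is exceptional.* Then $p\in\{3,5\}$ and $C=SO_5(p)\times SO_2^-(p)$. Moreover
$$\lambda=\Bigl(j(p-1),\,p-1,\,\tfrac{p-3}2\Bigr)\ \text{ with }j\in\{1,2\},\qquad\chi(1)=\frac{p^6-1}{2(p+1)}\,\psi(1).$$
The character $\psi$ lies in the principal series. So $\psi(1)=1$ or $\psi(1)\ge p(p^2+1)/2$.

For $p=3$, the two Weyl modules have dimensions $90$ and $924$, both less than $91\cdot15$. For $p=5$, they have dimensions $2184$ and $58344$, both less than $1302\cdot65$. Hence $\psi=1$.

The factor of $\Phi$ belonging to $SO_5(p)$ is then $S_{(1,1)}(A_-)$. By (1), it vanishes below level $2(p-1)$. So $K\ge2(p-1)$, which forces $j=1$. Proposition 5.4(i) then forces $p=3$. But now $\chi(1)=91>90=\dim\Delta(\lambda)$, a contradiction.

This completes the proof of Theorem A. ∎
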